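\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\partial}
\newcommand{\frk}[1]{{\mathfrak{#1}}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\title[]{On the Ricci Curvature of Horizontal Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be the local deformation space of a polarized Calabi--Yau manifold of dimension $n$. The period map identifies $U$ with a horizontal slice, that is, a complex submanifold of the classifying space $D=G/V$ which is tangent to the horizontal distribution. Lu~\cite[Theorem 1.2]{Lu1} proved that on every horizontal slice the projection $p$ to the symmetric space $G/K$ induces a K\"ahler metric, the Hodge metric. He showed that its bisectional curvature is nonpositive, and that its Ricci and holomorphic sectional curvatures are bounded above by a negative constant. In this paper we give a sharp form of the Ricci estimate, for slices of any dimension and Hodge structures of any weight.

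Let $n$ be the weight, $h_k=h^{n-k,k}$ the Hodge numbers, and $m$ the dimension of the slice. If $\theta=\sum\theta_i\,dz^i$ is the differential of the period map, we normalize the Hodge metric and its Ricci form by
\[
g_{i\bar j}=\tr(\theta_i\theta_j^*),\quad
\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j,\quad
\Ric=-\sqrt{-1}\,\pa\bar\pa\log\det g .
\]
Let $0<\rho_1\le\dots\le\rho_m$ be the eigenvalues of $-\Ric$ with respect to $\omega$, and put
\[
\Lambda=\sum_{k=0}^n h_k\Big(\frac n2-k\Big)^2 .
\]
We call the Hodge numbers \emph{unimodal} if $h_0\le h_1\le\dots\le h_{\lfloor n/2\rfloor}$. In that case the best upper bound for the holomorphic sectional curvature is $-1/\Lambda$, by a theorem of Li~\cite{Li}. It implies $1/\rho_i\le\Lambda$ for each $i$. Our main result is that the same constant bounds the sum of all these numbers.

\begin{theorem}\label{main}
At every point of every horizontal slice $U\subset D$,
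\begin{equation}\label{ineq}
\frac1{\rho_1}+\dots+\frac1{\rho_m}\le\Lambda .
\end{equation}
If equality holds throughout $U$, then $p:U\to G/K$ is totally geodesic.
\end{theorem}

It follows that $\rho_k\ge k/\Lambda$ for every $k$. By the inequality of the means, the scalar curvature $s=-\sum\rho_i$ and the Ricci volume form satisfy
\begin{equation}\label{cons}
s\le-\frac{m^2}{\Lambda},\qquad
(-\Ric)^m\ge\Big(\frac m\Lambda\Big)^m\omega^m .
\end{equation}
For Calabi--Yau fourfolds, for instance, $\Lambda=2m+8$. So the harmonic mean of the $\rho_i$ is at least $1/10$, whatever the dimension of the moduli space.

We say that a slice is of \emph{Calabi--Yau type} if $h_0=1$ and $\theta$ maps its tangent spaces isomorphically onto $\Hom(H^{n,0},H^{n-1,1})$. Deformation spaces of Calabi--Yau manifolds have this property. The estimates above cannot be improved in this class.

\begin{theorem}\label{sharp}
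\begin{enumerate}
\item Let $n\ge2$, and let $D$ have unimodal Hodge numbers with $h_0=1$, $h_1=m$. For every $\varepsilon>0$ there is a slice of Calabi--Yau type in $D$ with a point at which $|\rho_i-m/\Lambda|<\varepsilon$ for all $i$. Hence \eqref{ineq} and \eqref{cons} are optimal for each such $D$.
\item Fix $n\ge5$ and $m\ge1$. As the Hodge numbers, the slice of Calabi--Yau type and the point vary, the vectors $\big(\frac1{\Lambda\rho_1},\dots,\frac1{\Lambda\rho_m}\big)$ form a dense subset of
\[
\{r_1\ge\dots\ge r_m\ge0,\ \ r_1+\dots+r_m\le1\}.
\]
\end{enumerate}
\end{theorem}

In the last section we consider Hodge numbers that need not be unimodal. For each integer $t\ge1$, divide the set $\{k\,|\,h_k\ge t\}$ into maximal intervals of consecutive integers. We call these intervals \emph{strips}, and regard strips coming from different $t$ as distinct. Put
\[
\lambda(\ell)=\frac{\ell^3-\ell}{12},\qquad
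\Lambda_0=\sum_{\text{strips }I}\lambda(\#I).
\]
Since $\lambda(\#I)$ is the sum of the squared distances from the points of $I$ to its center, we have $\Lambda_0\le\Lambda$, with equality in the unimodal case. Li's sharp bound for the holomorphic sectional curvature is $-1/\Lambda_0$ in general. It is therefore natural to ask whether \eqref{ineq} holds with $\Lambda_0$. This is true up to weight three and false in every higher weight.

\begin{theorem}\label{general}
Let $D$ have a nonzero horizontal distribution, and let $c(D)$ be the supremum of $\sum1/\rho_i$ over all points of all horizontal slices in $D$.
\begin{enumerate}
\item If the Hodge numbers are unimodal, or if $n\le3$, then $c(D)=\Lambda_0$.
\item In general $\Lambda_0\le c(D)<2\Lambda_0$. More precisely, every slice of dimension $m$ satisfies
\begin{equation}\label{two}
\sum_{i=1}^m\frac1{\rho_i}\le\frac{2m}{m+1}\,\Lambda_0 .
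\end{equation}
\item For every $n\ge4$ and $m\ge1$, equality in \eqref{two} occurs for some $D$ of weight $n$. The factor $2m/(m+1)$ remains optimal if all Hodge numbers are required to be positive.
\end{enumerate}
\end{theorem}

For an individual $D$ of weight at least four with non-unimodal Hodge numbers, we determine $c(D)$ only within this factor of two. Also, optimality always refers to horizontal slices. We do not claim that the slices in Theorem~\ref{sharp} come from families of Calabi--Yau manifolds.

Section 2 fixes the notation and recalls the curvature of the Hodge metric. Theorem~\ref{main} is proved in Section 3, in a more precise form whose equality case characterizes the totally geodesic slices. Theorems~\ref{sharp} and~\ref{general} are proved in Sections 4 and 5.

The idea behind Theorem~\ref{main} is to compare the grading operator of the Hodge structure with $\sum\rho_i^{-1}[\theta_i^*,\theta_i]$. With these weights, the difference of the two sides of \eqref{ineq} becomes a sum of squares. For Theorem~\ref{sharp} we find a tangent space which is semistable in the sense of invariant theory, and move it by the method of Kempf and Ness~\cite{KN} until it is almost Einstein.

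The negativity of the horizontal holomorphic sectional curvature goes back to Griffiths and Schmid~\cite{GS}; for the bisectional curvature see also Peters~\cite{Pe}. Explicit constants for threefolds and fourfolds were found by Lu~\cite{Lu2} and Lu--Sun~\cite{LS}, before Li's theorem. Combining Li's theorem with Berger's averaging argument gives $s\le-m(m+1)/(2\Lambda_0)$ and $\rho_k\ge(k+1)/(2\Lambda_0)$, which bounds $\sum1/\rho_i$ only by a quantity of order $\Lambda_0\log m$. Pairing curvature with the grading operator is a standard device for Arakelov inequalities, see for example~\cite{BCGT}. Written as
$m\,\omega\wedge(-\Ric)^{m-1}\le\Lambda(-\Ric)^m$,
our inequality is a pointwise counterpart of the global Arakelov inequalities studied by Eyssidieux~\cite{Ey} and Viehweg--Zuo~\cite{VZ}. It needs neither completeness nor an auxiliary K\"ahler--Einstein metric.

\section{The Classifying Space and the Hodge Metric}

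Let $D$ classify the Hodge structures of weight $n$ on a complex vector space $H$ with a real structure, polarized by $Q$ and with Hodge numbers $h_k$. At a point of $D$ we write $E_k=H^{n-k,k}$. The decomposition $H=\bigoplus E_k$ is orthogonal for the Hodge inner product. For endomorphisms of $H$ we put
\[
\langle X,Y\rangle=\tr(XY^*),\qquad \mu(X)=[X^*,X].
\]
Let $\frk g$ be the complex Lie algebra of $Q$-skew endomorphisms. It is stable under $X\mapsto X^*$. Let $\frk g_j\subset\frk g$ consist of the elements which map each $E_k$ into $E_{k+j}$. The horizontal tangent space is $\frk g_1$.

The \emph{grading operator} $Z\in\frk g_0$ acts on $E_k$ by $n/2-k$. It is Hermitian, $|Z|^2=\Lambda$, and $[Z,X]=-X$ for $X\in\frk g_1$. Since $\tr(Y\mu(X))=-\langle[Y,X],X\rangle$ for all $X$ and $Y$, we have
\begin{equation}\label{pair}
\tr(Y\mu(X))=|X|^2\quad\text{whenever}\quad[Y,X]=-X .
\end{equation}

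\begin{rem}\label{model}
The form $Q$ is $(-1)^n$-symmetric, pairs $E_k$ only with $E_{n-k}$, and identifies $E_{n-k}$ isometrically with $E_k^*$. These properties and the numbers $h_k$ determine the graded Hermitian space with its form $Q$ up to isomorphism. Indeed, for $k<n/2$ we may take dual orthonormal bases of $E_k$ and $E_{n-k}$, and in $E_{n/2}$ a basis which is orthonormal for both forms. Hence elements of $\frk g_1$ may be constructed in any model with these properties.
\end{rem}

Over a horizontal slice $U$, the trivial connection on $H$ splits as $\nabla+\theta+\theta^*$. Here $\nabla$ is unitary and preserves $Q$ and each $E_k$, and $\theta$ is a $(1,0)$-form with values in $\frk g_1$. Flatness gives
\begin{equation}\label{flat}
[\theta_i,\theta_j]=0,\quad \nabla_i\theta_j=\nabla_j\theta_i,\quad
\nabla_{\bar j}\theta_i=0,\quad[\nabla_i,\nabla_{\bar j}]=-[\theta_i,\theta_j^*].
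\end{equation}
We use $\theta$ to identify the holomorphic tangent space $T_xU$ with an abelian subspace of $\frk g_1$. Let $\sigma_{ik}=\sigma(\theta_i,\theta_k)\in\frk g_1$ be the component of $\nabla_k\theta_i$ orthogonal to $TU$.

Under the usual identification of the complexification of $p^*T(G/K)$ with $\bigoplus_{j\text{ odd}}\frk g_j$, the Riemannian connection becomes $\nabla$ and $dp$ becomes $\theta+\theta^*$. Thus the Hessian of $p$ has no $(1,1)$-part, which is the pluriharmonicity proved in~\cite{Lu1}, and its $(2,0)$-part is $\sigma$. So $p$ is totally geodesic if and only if $\sigma\equiv0$.

Let $R$ be the curvature tensor of $g$, and put $\kappa(X,Y)=-R(X,\bar X,Y,\bar Y)$. The next formulas are well known. We derive them in order to fix the constants.

\begin{prop}\label{curv}
We have
\begin{gather}
-R_{i\bar jk\bar l}=\tr\big([\theta_i,\theta_j^*][\theta_k,\theta_l^*]\big)
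+\langle\sigma_{ik},\sigma_{jl}\rangle,\label{R}\\
\kappa(X,Y)=\tr\big(\mu(X)\mu(Y)\big)+|\sigma(X,Y)|^2\ge0 .\label{kappa}
\end{gather}
Moreover $\kappa(X,X)>0$ for $X\ne0$.
\end{prop}

{\bf Proof:} By \eqref{flat}, $\pa_kg_{i\bar j}=\langle\nabla_k\theta_i,\theta_j\rangle$ and
\[
\pa_{\bar l}\pa_kg_{i\bar j}
=\big\langle[[\theta_k,\theta_l^*],\theta_i],\theta_j\big\rangle
+\langle\nabla_k\theta_i,\nabla_l\theta_j\rangle .
\]
The first term is the trace in \eqref{R}. To get $-R_{i\bar jk\bar l}$ we subtract $g^{a\bar b}\pa_kg_{i\bar b}\,\pa_{\bar l}g_{a\bar j}$, which removes the tangential part of the second term. This proves \eqref{R} and the equality in \eqref{kappa}. As $[X,Y]=0$, the Jacobi identity gives $\tr(\mu(X)\mu(Y))=|[X^*,Y]|^2\ge0$. Finally, $\mu(X)\ne0$ for $X\ne0$ by \eqref{pair}. \qed

\medskip

The following lemma reduces the construction of examples to linear algebra.

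\begin{lemma}\label{realize}
Let $o\in D$, and let $\frk a\subset\frk g_1$ be an abelian subspace at $o$, with orthonormal basis $X_1,\dots,X_m$. There is a horizontal slice $U$ through $o$ with $T_oU=\frk a$ whose Ricci tensor at $o$ is given by
\[
-\Ric(X,\bar X)=\tr\big(\mu(X)M_{\frk a}\big),\qquad M_{\frk a}=\sum_i\mu(X_i).
\]
\end{lemma}

{\bf Proof:} Let $U=\{e^X\cdot o\,|\,X\in\frk a,\ |X|<\delta\}$ with $\delta$ small. Since $\frk a$ is abelian, the derivative of $e^X$ in the direction $Y\in\frk a$ is $e^XY$. Hence $U$ is horizontal. The elements $e^{\sqrt{-1}tZ}\in G$ fix $o$ and preserve $U$. They act on $\frk g_1$ as multiplication by $e^{-\sqrt{-1}t}$. The bilinear map $\sigma:\frk a\times\frk a\to\frk g_1$ at $o$ is equivariant, so $e^{-2\sqrt{-1}t}\sigma=e^{-\sqrt{-1}t}\sigma$ for all real $t$. Thus $\sigma=0$ at $o$, and \eqref{kappa} gives the formula. \qed

\section{The Ricci Curvature}

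For a point $x$ of a horizontal slice $U$, put
\[
\Lambda(x)=\min\big\{|Y|^2\ \big|\ Y=Y^*\in\operatorname{End}H,\ \ [Y,X]=-X\text{ for all }X\in T_xU\big\}.
\]
Taking $Y=Z$, we see that $\Lambda(x)\le\Lambda$. So Theorem~\ref{main} is contained in the following result.

\begin{theorem}\label{precise}
Let $X_1,\dots,X_r\in T_xU$ be orthonormal. Then
\begin{equation}\label{partial}
\sum_{i=1}^r\Big(\sum_{j=1}^r\kappa(X_i,X_j)\Big)^{-1}\le\Lambda(x).
\end{equation}
In particular $\sum_{i=1}^m1/\rho_i\le\Lambda(x)$. The last inequality is an equality at all points of $U$ if and only if $p:U\to G/K$ is totally geodesic.
\end{theorem}

For $r=1$, \eqref{partial} bounds the holomorphic sectional curvature, and for $r=m$ it bounds the Ricci curvature.

\medskip

{\bf Proof:} Write $\kappa_{ij}=\kappa(X_i,X_j)$. By Proposition~\ref{curv} this is a symmetric matrix with nonnegative entries and positive diagonal. Put
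\begin{equation}\label{weights}
a_i=\Big(\sum_j\kappa_{ij}\Big)^{-1},\qquad S=\sum_ia_i,\qquad B=\sum_ia_i\,\mu(X_i).
\end{equation}

\begin{lemma}\label{sos}
We have
\begin{equation}\label{BS}
|B|^2\le\sum_{i,j}a_ia_j\kappa_{ij}\le S .
\end{equation}
If $Y$ is Hermitian and $[Y,X_i]=-X_i$ for all $i$, then
\begin{equation}\label{identity}
|Y|^2-S=|Y-B|^2+\sum_{i,j}a_ia_j|\sigma(X_i,X_j)|^2+\frac12\sum_{i,j}\kappa_{ij}(a_i-a_j)^2 .
\end{equation}
\end{lemma}

{\bf Proof:} The choice of the $a_i$ gives $\sum_{i,j}a_i^2\kappa_{ij}=S$. By the symmetry of $\kappa_{ij}$,
\[
\sum_{i,j}a_ia_j\kappa_{ij}=S-\frac12\sum_{i,j}\kappa_{ij}(a_i-a_j)^2 .
\]
On the other hand, by \eqref{kappa},
\[
\sum_{i,j}a_ia_j\kappa_{ij}=|B|^2+\sum_{i,j}a_ia_j|\sigma(X_i,X_j)|^2 .
\]
These two equations imply \eqref{BS}. By \eqref{pair} we have $\tr(YB)=S$, so that $|Y|^2-S=|Y-B|^2+(S-|B|^2)$. Substituting the value of $S-|B|^2$ from the same two equations, we obtain \eqref{identity}. \qed

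\medskip

{\bf Continuation of the proof of Theorem~\ref{precise}:} The right side of \eqref{identity} is nonnegative, which proves \eqref{partial}. From now on let $X_1,\dots,X_m$ be an orthonormal eigenbasis of the Ricci tensor, so that $a_i=1/\rho_i$. If $S=\Lambda(x)$, then \eqref{identity} shows that $\sigma=0$ at $x$. So equality at all points makes $p$ totally geodesic.

Conversely, suppose that $\sigma\equiv0$. Then the subbundle $TU\subset\frk g_1$ is parallel, and $\nabla$ restricts to the Levi-Civita connection. In particular the curvature of $\nabla$ preserves $TU$, and \eqref{flat} gives $[B,T_xU]\subset T_xU$.

By \eqref{R}, the tensor $R$ is parallel. Hence the eigenbundles of the Ricci tensor are parallel, and the curvature operators preserve them. In the basis $X_i$ it follows that $R_{i\bar ik\bar l}=R_{k\bar ii\bar l}=0$ unless $\rho_i=\rho_l$. Using \eqref{R} again,
\[
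\langle[B,X_k],X_l\rangle=\tr\big(B[X_k,X_l^*]\big)
=\sum_ia_iR_{i\bar ik\bar l}=a_l\sum_iR_{i\bar ik\bar l}=-\delta_{kl}.
\]
Thus $[B,X]=-X$ on $T_xU$. Therefore $\Lambda(x)\le|B|^2\le S$, and equality holds. \qed

\medskip

One application is a bound for the total volume of the Hodge metric.

\begin{cor}
Let $\Delta$ be a simple normal crossing divisor in a projective manifold $P$ of dimension $m$. Suppose that $P\setminus\Delta$ carries a polarized variation of Hodge structure whose period map is immersive at some point. Then
\[
\int_{P\setminus\Delta}\Big(\frac{\omega}{2\pi}\Big)^m\le\Big(\frac\Lambda m\Big)^m\vol(K_P+\Delta).
\]
\end{cor}

{\bf Proof:} By Brunebarbe and Cadorel~\cite[Section 2.3]{BC}, the Hodge metric induces a singular metric on $K_P+\Delta$ whose curvature current $T$ is positive. Where the period map is immersive, $T=-\Ric/2\pi$. By Boucksom~\cite[Theorem 1.2]{Bo}, the absolutely continuous part of $T$ satisfies $\int T_{ac}^m\le\vol(K_P+\Delta)$. Now apply \eqref{cons}. \qed

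\section{Slices of Calabi--Yau Type}

We first describe a model in the sense of Remark~\ref{model}, for arbitrary Hodge numbers. The reflection $k\mapsto n-k$ induces an involution $I\mapsto I'$ on the strips. Each $k$ lies in exactly $h_k$ strips. Take an orthonormal basis $v_{I,k}$, with $k\in I$ and $v_{I,k}\in E_k$, and put $Q(v_{I,k},v_{I',n-k})=(-1)^k$, all other pairings being zero.

For a strip $I=[\alpha,\beta]$, define $T_I$ by
\[
T_I\,v_{I,k}=\sqrt{(k-\alpha+1)(\beta-k)/2}\ \,v_{I,k+1}\qquad(\alpha\le k<\beta),
\]
and let it vanish on the other basis vectors. The coefficient does not change when $(I,k)$ is replaced by $(I',n-1-k)$. Hence $T_I+T_{I'}\in\frk g_1$. The operator $\mu(T_I)$ multiplies $v_{I,k}$ by $(\alpha+\beta)/2-k$, and
\begin{equation}\label{string}
|T_I|^2=|\mu(T_I)|^2=\lambda(\#I).
\end{equation}

\begin{lemma}\label{product}
Let $\mathcal I_1,\dots,\mathcal I_m$ be disjoint sets of strips. Suppose that each is stable under $I\mapsto I'$ and contains a strip with $\#I\ge2$. The operators $X_a=\sum_{I\in\mathcal I_a}T_I$ span an abelian subspace of $\frk g_1$. For the slice given by Lemma~\ref{realize}, the numbers $1/\rho_i$ at $o$ are, up to order,
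\[
\sum_{I\in\mathcal I_a}\lambda(\#I),\qquad a=1,\dots,m .
\]
\end{lemma}

{\bf Proof:} The $X_a$ act on mutually orthogonal summands of $H$. So they commute, they are orthogonal, and $[X_a,X_b^*]=0$ for $a\ne b$. Hence the Ricci tensor is diagonal in this basis, with eigenvalues $-|\mu(X_a)|^2/|X_a|^4$. Now use \eqref{string}. \qed

\medskip

For the rest of this section let $n\ge2$, and let the Hodge numbers be unimodal with $h_0=1$ and $h_1=m$. Then $I'=I$ for all strips. We list the strips as
\[
I_1=[0,n],\qquad I_2,\dots,I_m=[1,n-1],\qquad I_b\subset[2,n-2]\quad(m<b\le q).
\]
Put $N_1=0$. For $2\le a\le m$, define $N_a\in\frk g_1$ by
\[
N_a\,v_{I_1,0}=v_{I_a,1},\qquad N_a\,v_{I_a,n-1}=v_{I_1,n},
\]
and by zero on the other basis vectors. Given $\tau\ge0$ and linear forms $L_{m+1},\dots,L_q$ on $\C^m$, set
\begin{equation}\label{family}
X(x)=\sum_{a=1}^mx_a\,(T_{I_a}+\tau N_a)+\sum_{b=m+1}^qL_b(x)\,T_{I_b},\qquad x\in\C^m .
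\end{equation}
The product of any two different operators in this sum is zero. So the $X(x)$ form an abelian subspace of $\frk g_1$. If $\tau>0$, this subspace maps isomorphically onto $\Hom(E_0,E_1)$, and the slice of Lemma~\ref{realize} is of Calabi--Yau type near $o$.

\medskip

{\bf Proof of Theorem~\ref{sharp}(2):} The vectors in question lie in the given simplex by Theorem~\ref{main}. Let $(r_1,\dots,r_m)$ be a point of the simplex. Take the Hodge numbers $(1,m,m+N,\dots,m+N,m,1)$. There are $N$ strips equal to $[2,n-2]$, and $\lambda(n-3)>0$ because $n\ge5$. Let $\mathcal I_a$ consist of $I_a$ and $\lfloor Nr_a\rfloor$ of these strips, the choices being disjoint. As $N\to\infty$,
\[
\frac1\Lambda\sum_{I\in\mathcal I_a}\lambda(\#I)
=\frac{Nr_a\lambda(n-3)+O(1)}{N\lambda(n-3)+O(1)}\longrightarrow r_a .
\]
The subspace in Lemma~\ref{product} has the form \eqref{family} with $\tau=0$. The Ricci tensor in Lemma~\ref{realize} depends continuously on the subspace. So it suffices to take $N$ large and then $\tau>0$ small. \qed

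\medskip

{\bf Proof of Theorem~\ref{sharp}(1):} Take $\tau=1$. Put $L_a=x_a$ for $a\le m$, and choose the remaining forms so that any $m$ of $L_1,\dots,L_q$ are linearly independent. Let $\frk a$ be the subspace \eqref{family}.

Let $V_\C$ be the group of complex linear automorphisms of $H$ preserving $Q$ and each $E_k$. Its Lie algebra is $\frk g_0$. For $u\in V_\C$, the subspace $u\frk au^{-1}$ is again abelian and maps isomorphically onto $\Hom(E_0,E_1)$. By Lemma~\ref{realize} and \eqref{pair}, it is enough to find a sequence $u_j\in V_\C$ such that
\begin{equation}\label{goal}
M_{u_j\frk au_j^{-1}}\longrightarrow\frac m\Lambda\,Z .
\end{equation}

Using our bases, define a polynomial on $\frk g_1$ by
\[
\chi(X)=\prod_{0\le k<n/2}\det\big(X^{n-2k}:E_k\to E_{n-k}\big)^{n-2k}.
\]
Relative invariants of this kind are also used in~\cite{BCGT}. The polynomial $\chi$ is homogeneous of degree $2\Lambda$, and
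\[
\chi(uXu^{-1})=\nu(u)\chi(X),\qquad \nu(u)=\prod_{k=0}^n\det(u|_{E_k})^{2k-n}.
\]
In particular $\nu(e^Y)=e^{-2\tr(YZ)}$ for $Y\in\frk g_0$.

\begin{lemma}
The form $f(x)=\chi(X(x))$ is semistable for $SL_m(\C)$. That is, $\Phi(f)\ne0$ for some homogeneous invariant polynomial $\Phi$ of positive degree on the space of forms of degree $2\Lambda$ in $m$ variables.
\end{lemma}

{\bf Proof:} From \eqref{family} we read off
\[
f=c\,F^n\prod_{b=1}^qL_b^{d_b},\qquad F=\sum_{a=1}^m\gamma_ax_a^n,\qquad
d_b=\sum_{k\in I_b,\ 1\le k<n/2}(n-2k)^2,
\]
with $c>0$ and all $\gamma_a>0$. Here $d_1=\dots=d_m\ge d_b$ for all $b$. So $d_b\le d/m$, where $d=\sum d_b$.

Let $z_1,\dots,z_m$ be any linear coordinates, with weights $w_1\ge\dots\ge w_m$ whose sum is zero. For a nonzero form $\varphi$, let $w(\varphi)$ be the largest weight of a monomial occurring in it. By the Hilbert--Mumford criterion~\cite{MFK}, $\varphi$ is semistable if and only if $w(\varphi)\ge0$ for all such choices. The function $w$ is additive on products. The discriminant of $F$ is nonzero, so $w(F)\ge0$.

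Let $i(b)$ be the least index such that $z_{i(b)}$ occurs in $L_b$. For $1\le i<m$, at most $m-i$ of the $L_b$ lie in the span of $z_{i+1},\dots,z_m$. Therefore
\begin{align*}
\sum_bd_b\,w(L_b)&=d\,w_1-\sum_{i<m}(w_i-w_{i+1})\sum_{b:\,i(b)>i}d_b\\
&\ge d\,w_1-\frac dm\sum_{i<m}(w_i-w_{i+1})(m-i)=\frac dm\sum_iw_i=0 .
\end{align*}
Hence $w(f)\ge0$. \qed

\medskip

{\bf Continuation of the proof of Theorem~\ref{sharp}(1):} Let $l$ be the degree of $\Phi$. For $X_1,\dots,X_m\in\frk g_1$, let $J(X_1,\dots,X_m)$ be the value of $\Phi$ on the form $x\mapsto\chi(\sum x_aX_a)$. A linear change of the $X_a$ by $A\in GL_m(\C)$ multiplies $|J|$ by $|\det A|^{2\Lambda l/m}$. Since $J$ is bounded on orthonormal frames, there is a constant $C$ with
\[
|J(X_1,\dots,X_m)|\le C\,|X_1\wedge\dots\wedge X_m|^{2\Lambda l/m}
\]
for all linearly independent $X_a$.

Let $\xi\in\bigwedge^m\frk g_1$ be the exterior product of the basis of $\frk a$ given by \eqref{family}. On this basis $J=\Phi(f)\neq 0$, and conjugation by $u$ multiplies $J$ by $\nu(u)^l$. It follows that the smooth function
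\[
\psi(u)=\log|u\cdot\xi|-\frac m{2\Lambda}\log|\nu(u)|
\]
is bounded below on $V_\C$. Give $V_\C$ a right invariant Riemannian metric, which is complete. By Ekeland's variational principle~\cite{Ek}, there is a sequence $u_j$ with $|d\psi(u_j)|\to0$.

Let $Y\in\frk g_0$ be Hermitian, and let $X_1,\dots,X_m$ be an orthonormal basis of $u\frk au^{-1}$. Then
\begin{align*}
\frac d{dt}\Big|_{t=0}\psi(e^{tY}u)&=\sum_i\langle[Y,X_i],X_i\rangle+\frac m\Lambda\tr(YZ)\\
&=-\tr\Big(Y\Big(M_{u\frk au^{-1}}-\frac m\Lambda Z\Big)\Big).
\end{align*}
The operator $M_{u\frk au^{-1}}-(m/\Lambda)Z$ is itself a Hermitian element of $\frk g_0$. So it tends to zero along $u_j$, which is \eqref{goal}. \qed

\section{On Arbitrary Hodge Numbers}

In this section we prove Theorem~\ref{general}. We need the following inequality of Li~\cite{Li}. We include a short proof, which allows some of the Hodge numbers to vanish.

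\begin{lemma}\label{li}
For $X\in\frk g_1$ we have $|X|^4\le\Lambda_0|\mu(X)|^2$.
\end{lemma}

{\bf Proof:} Choose a Jordan basis for $X$ consisting of homogeneous vectors. In a chain $v,Xv,\dots,X^{\ell-1}v$, give $X^jv$ the weight $(\ell-1)/2-j$. Let $W_t$ be the span of the basis vectors of weight at most $t$, so that $XW_t\subset W_{t-1}$. Let $Y$ be the Hermitian operator equal to $t$ on the orthogonal complement of $\sum_{t'<t}W_{t'}$ in $W_t$. In an orthonormal eigenbasis of $Y$, with eigenvalues $y_a$,
\[
\tr(Y\mu(X))=\sum_{a,b}(y_b-y_a)|X_{ab}|^2\ge|X|^2 .
\]
Thus $|X|^4\le|Y|^2|\mu(X)|^2$, and $|Y|^2$ is the sum of $\lambda(\ell)$ over the chains.

The degrees occupied by the chains form a family of intervals which covers each $k$ exactly $h_k$ times. Suppose that the union of two of these intervals is an interval, and that neither contains the other. Replace the two by their union and their intersection. This increases $\sum\lambda(\ell)$, because $\lambda$ is strictly convex on $[0,\infty)$ and $\lambda(0)=0$. After finitely many steps, any two intervals are nested or separated by a gap. The maximal ones are then the components of $\{h_k\ge1\}$. Removing one copy of each and repeating, we see that the final family is the family of strips. Hence $|Y|^2\le\Lambda_0$. \qed

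\medskip

{\bf Proof of Theorem~\ref{general}(2):} Lemma~\ref{product}, applied to the set of all strips, gives $c(D)\ge\Lambda_0$.

For the upper bound we combine \eqref{BS} with the averaging argument of Royden~\cite{Ro}. Use the notation \eqref{weights} for an orthonormal eigenbasis of the Ricci tensor. By \eqref{kappa} and Lemma~\ref{li}, $\kappa(X,X)\ge|X|^4/\Lambda_0$. Apply this to $X=\sum\sqrt{a_i}\,\zeta_iX_i$, and average over independent complex numbers $\zeta_i$ of modulus one. The K\"ahler symmetries give
\[
2\sum_{i,j}a_ia_j\kappa_{ij}-\sum_ia_i^2\kappa_{ii}\ge\frac{S^2}{\Lambda_0}.
\]
Since $\kappa_{ii}\ge1/\Lambda_0$ and $\sum a_i^2\ge S^2/m$, we get from \eqref{BS}
\[
2S\ge\Big(1+\frac1m\Big)\frac{S^2}{\Lambda_0}.
\]
This is \eqref{two}. As $m\le\dim D$, it follows that $c(D)<2\Lambda_0$. \qed

\medskip

In low weights the factor $2m/(m+1)$ can be removed by using commutativity once more.

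\begin{lemma}\label{comm}
Let $Y_1,\dots,Y_m\in\frk g_1$ commute. Let $A_k$ and $C_k$ be the restrictions of $\sum Y_i^*Y_i$ and $\sum Y_iY_i^*$ to $E_k$. Then
\[
\tr(A_kC_k)\le|A_{k-1}|\,|C_{k+1}| .
\]
\end{lemma}

{\bf Proof:} Take traces and norms on $E_k$. We have
\begin{align*}
\tr(A_kC_k)&=\sum_{i,j}\tr(Y_j^*Y_jY_iY_i^*)=\sum_{i,j}\tr(Y_j^*Y_i\,Y_jY_i^*)\\
&\le\Big(\sum_{i,j}|Y_j^*Y_i|^2\Big)^{1/2}\Big(\sum_{i,j}|Y_jY_i^*|^2\Big)^{1/2}.
\end{align*}
By cyclicity of the trace, the last two sums are $\tr C_{k+1}^2$ and $\tr A_{k-1}^2$. \qed

\medskip

{\bf Proof of Theorem~\ref{general}(1):} We know that $c(D)\ge\Lambda_0$. In the unimodal case $\Lambda_0=\Lambda$, and Theorem~\ref{main} applies. It remains to treat $n=2$ and $n=3$ with $h_0>h_1\ge1$. Then $\Lambda_0=2h_1$ and $\Lambda_0=5h_1$, respectively.

With the notation \eqref{weights}, apply Lemma~\ref{comm} to $Y_i=\sqrt{a_i}X_i$. We have $S=\sum\tr A_k$ and $B|_{E_k}=A_k-C_k$. Also $C_0=0$, $A_n=0$ and $\tr A_k=\tr C_{k+1}$. Since $|B|^2\le S$ by \eqref{BS}, it suffices to prove that $|B|^2\ge S^2/\Lambda_0$.

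Let $n=2$. Then $S=\tr(A_1+C_1)$, and $|A_0|^2+|C_2|^2\ge2\tr(A_1C_1)$ by Lemma~\ref{comm}. Therefore
\[
|B|^2=|A_0|^2+|A_1-C_1|^2+|C_2|^2\ge|A_1|^2+|C_1|^2\ge\frac{S^2}{2h_1}.
\]

Let $n=3$. Under the isometry $E_{3-k}\cong E_k^*$ given by $Q$, the operator $C_{3-k}$ is the transpose of $A_k$. Hence
\[
S=\tr(A_1+2C_1),\qquad |B|^2=2|A_0|^2+2|A_1-C_1|^2 ,
\]
and Lemma~\ref{comm} reads $\tr(A_1C_1)\le|A_0||A_1|$. From $(|A_0|-\frac34|A_1|)^2\ge0$ we get
$|A_0|^2\ge\frac32\tr(A_1C_1)-\frac9{16}|A_1|^2$. Thus
\begin{align*}
\tfrac12|B|^2&\ge\tfrac7{16}|A_1|^2-\tfrac12\tr(A_1C_1)+|C_1|^2\\
&=\tfrac1{10}|A_1+2C_1|^2+\tfrac35\big|C_1-\tfrac34A_1\big|^2\ \ge\ \frac{S^2}{10h_1}.
\end{align*}
This is the required inequality. \qed

\medskip

{\bf Proof of Theorem~\ref{general}(3):} Let $W$ have an orthonormal basis consisting of $w_0$ in degree $0$ and $w_1,\dots,w_m$ in degree $1$. Place $W^*$ in degrees $n$ and $n-1$, and give $W\oplus W^*$ the natural $(-1)^n$-symmetric form. Let $H$ be the sum of $N$ copies of $W\oplus W^*$. Since $n\ge4$, its Hodge numbers are $(N,Nm,0,\dots,0,Nm,N)$, with at least one zero. So $\Lambda_0=2N\lambda(2)=N$.

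Let $X_i$ act on each copy of $W$ by sending $w_0$ to $w_i$ and the other basis vectors to zero, and on each copy of $W^*$ by minus the transpose. These operators span an abelian subspace $\frk a\subset\frk g_1$, and $\langle X_i,X_j\rangle=2N\delta_{ij}$. On $W$, the operator $2NM_{\frk a}$ equals $m$ in degree $0$ and $-1$ in degree $1$. Hence $[M_{\frk a},X]=-\frac{m+1}{2N}X$ for $X\in\frk a$. By Lemma~\ref{realize} and \eqref{pair}, there is a slice with $\rho_i=(m+1)/(2N)$ at $o$ for all $i$. At that point
\[
\sum_i\frac1{\rho_i}=\frac{2m}{m+1}\,N=\frac{2m}{m+1}\,\Lambda_0 .
\]

To make all the Hodge numbers positive, add a line in each degree $2,\dots,n-2$, on which the $X_i$ act by zero. The $\rho_i$ do not change, and $\Lambda_0$ becomes $N-1+\lambda(n+1)$. As $N\to\infty$, the ratio of $\sum1/\rho_i$ to $\Lambda_0$ tends to $2m/(m+1)$. \qed

\end{document}
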